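\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\slf}{sl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Transverse tori with prescribed characteristic foliation in Engel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every Engel manifold, every torus with trivial normal bundle is isotopic to a transverse torus with any prescribed characteristic foliation. For a nullhomologous torus, each foliation is realized by infinitely many pairwise non-isotopic transverse tori. We obtain this from a version of Gray stability near transverse tori and a full $h$-principle for transverse embeddings with a given characteristic foliation. On the other hand, each of the resulting isotopy classes contains a continuum of tori no two of which are related by an Engel diffeomorphism.
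\end{abstract}

\maketitle

\section{Introduction}

Engel structures exist on every parallelizable $4$-manifold~\cite{Vo09} and in every formal class~\cite{CPPP17}, and the overtwisted ones are classified up to homotopy by their formal data~\cite{PV20}. Such results do not produce isotopies. Gray's theorem holds for homotopies that fix the characteristic line field~\cite{Go97}, but it fails in general~\cite{Mo99}.

Tori transverse to an Engel structure entered the subject through the Engel--Lutz twist of del Pino and Vogel~\cite{PV20}. Kegel~\cite[Theorem~1.1]{Ke24} proved that every Engel manifold has a smooth isotopy class of tori with infinitely many non-isotopic transverse representatives. Gompf~\cite{Go22} showed that every torus with trivial normal bundle has infinitely many transverse representatives which are non-isotopic in a neighborhood, and non-isotopic in the whole manifold if the torus is nullhomologous. He also classified the formal invariants, and showed that they are all realized and form a complete set of obstructions if the Engel structure is overtwisted and may be changed by a homotopy.

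Unlike a transverse knot in a contact $3$-manifold, a transverse torus has local moduli. The even contact structure induces a \textit{characteristic foliation} on it, and this foliation determines the germ of the Engel structure along the torus. Our first result says that the foliation can be chosen freely, with no assumption on the Engel structure and without changing it.

\begin{thm}\label{thm:main}
Let $(M,\D)$ be an Engel manifold, $f\colon T^2\to M$ an embedding with trivial normal bundle and $\F$ any foliation of $T^2$.
\begin{itemize}
\item[(a)] There is an arbitrarily $C^0$-small isotopy from $f$ to a transverse embedding with characteristic foliation $\F$. As $\F$ varies, this gives infinitely many pairwise non-isotopic transverse tori smoothly isotopic to $f$.
\item[(b)] If $f$ is nullhomologous, then there are infinitely many pairwise non-isotopic transverse tori smoothly isotopic to $f$ that all have characteristic foliation $\F$, and hence Engel diffeomorphic neighborhoods.
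\end{itemize}
\end{thm}

A trivial normal bundle is necessary for transversality, and Example~\ref{ex:unique} shows that (b) is false without the homological hypothesis. Behind Theorem~\ref{thm:main} are the following two results. The first says that the failure of Gray's theorem cannot be seen near a transverse torus.

\begin{thm}\label{thm:gray}
Let $(\D_t)_{t\in[0,1]}$ be any homotopy of Engel structures on $M$ and let $T$ be a torus transverse to $\D_0$. Then there is an isotopy $\phi_t$ of $M$ with $\phi_0=\operatorname{Id}$ and $\phi_t^*\D_t=\D_0$ near $T$. It can be chosen to be supported in any given neighborhood of $T$ and to move the points of $T$ arbitrarily little.
\end{thm}

Write $\Tr_\F(M,\D)$ for the space of transverse embeddings with characteristic foliation $\F$ and $\Tr^{\mathrm{f}}_\F(M,\D)$ for its formal counterpart (see Section~\ref{sec:formal}).

\begin{thm}\label{thm:h}
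For every Engel manifold $(M,\D)$ and every foliation $\F$ of $T^2$, the inclusion $\Tr_\F(M,\D)\to\Tr^{\mathrm{f}}_\F(M,\D)$ is a weak homotopy equivalence.
\end{thm}

Here the open condition of transversality is combined with a differential equation, which is solved exactly. In effect, Theorem~\ref{thm:h} is an $h$-principle for embedding a given Engel germ. The proof allows $\F$ to vary, so it also yields the weaker statement in which no foliation is prescribed. For immersions that statement is due to del Pino and Presas~\cite{PP19}; for embeddings it was asked for in~\cite{Ke24} and~\cite[Questions~1.7]{Go22}.

This flexibility does not extend to global Engel diffeomorphisms, even when both the germ and the isotopy class are fixed.

\begin{thm}\label{thm:continuum}
Every path component of $\Tr_\F(M,\D)$ contains a continuum of transverse tori no two of which are related by an Engel diffeomorphism of $M$.
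\end{thm}

Sections~\ref{sec:back} and~\ref{sec:tori} contain background and a normal form. We then use three explicit corrugations, each of which preserves embeddedness. The first changes the characteristic foliation (Section~\ref{sec:fol}). The second lets a torus follow a homotopy of even contact structures (Section~\ref{sec:even}). The third restores transversality to $\D$ and completes the proof of Theorem~\ref{thm:gray} (Section~\ref{sec:coils}). Theorems~\ref{thm:h} and~\ref{thm:main} are proved in Section~\ref{sec:formal}, and Theorem~\ref{thm:continuum} in Section~\ref{sec:cross}.

\subsection*{Conventions:} Everything is smooth. As in~\cite{Ke24,Go22}, manifolds and the distributions on them are oriented and cooriented. We write $\Sigma=T^2$, and foliations of $\Sigma$ are one-dimensional and non-singular. Homology has integer coefficients.

\section{Background}\label{sec:back}

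\subsection{Engel and even contact structures}
An \textit{even contact structure} on a $4$-manifold $M$ is a hyperplane field $\E$ with $[\E,\E]=TM$. Its \textit{characteristic line field} $\W\subset\E$ is defined by $[\W,\E]\subset\E$. Flows along $\W$ preserve $\E$, and $\E$ induces a contact structure on every hypersurface transverse to $\W$. An \textit{Engel structure} is a plane field $\D$ for which $\E=[\D,\D]$ is an even contact structure. Then $\W\subset\D\subset\E\subset TM$. If $W$ orients $\W$ and $(W,Y)$ orients $\D$, we orient this flag by the \textit{Engel framing} $(W,Y,[W,Y],[Y,[W,Y]])$. Conversely, the orientations of $\E/\D$ and $TM/\E$ determine those of $\W$ and $\D$. A \textit{formal Engel structure} is any oriented full flag in $TM$.

\subsection{Two $h$-principles}
We use two theorems of Gromov~\cite{Gr86}.
\begin{itemize}
\item[(G1)] On an open $4$-manifold, the inclusion of Engel structures into formal Engel structures is a weak homotopy equivalence. See~\cite[Theorem~7.2.3]{EM02} and~\cite[Section~2]{CPPP17}.
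\item[(G2)] An open ample first order differential relation, which may depend on parameters, satisfies the parametric, relative and $C^0$-dense $h$-principle. See~\cite[Chapter~18]{EM02}.
\end{itemize}
A relation is \textit{ample} if, once the value of a section and its derivative along a hyperplane are fixed, each component of the set of admissible values of the remaining partial derivative has the whole space as its convex hull.

\section{Transverse tori}\label{sec:tori}

\begin{defi}
An embedding $f\colon\Sigma\to M$ is \textbf{regular} for $\E=\ker\alpha$ if it is nowhere tangent to $\W$ and $f^*\alpha$ has no zeros. Its \textbf{characteristic foliation} is $\ker f^*\alpha$. It is \textbf{transverse} if it is everywhere transverse to $\D$, and its image is then a \textbf{transverse torus}.
\end{defi}

Transverse embeddings are regular, and a regular embedding is transverse exactly where its characteristic line is not contained in $\D$. On a transverse torus the characteristic foliation is oriented by $\E/\D$ and cooriented by $TM/\E$. Two transverse tori are \textbf{isotopic} if they are joined by a family of transverse tori, and \textbf{equivalent} if a diffeomorphism of $M$ preserving $\D$ takes one to the other. Both notions disregard parametrizations.

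The next lemma is proved like the normal form for transverse curves in~\cite[Proposition~2.7]{PV20}.

\begin{lem}\label{lem:normal}
Let $f$ be regular, and let $(a,b)$ be a coframe on $\Sigma$, or on an open subset, such that $\ker a$ is the characteristic foliation. The following hold, also in families.
\begin{itemize}
\item[(i)] There are coordinates $(q,y,w)\in\Sigma\times\R^2$ near the surface with $f(q)=(q,0,0)$ and $\E=\ker(a-yb)$.
\item[(ii)] If $\E=[\D,\D]$, then $w$ can be replaced by a coordinate $\theta\in\R/\pi\Z$ such that
\begin{equation}\label{eq:theta}
\D=\ker(a-yb)\cap\ker(\sin\theta\,b-\cos\theta\,dy).
\end{equation}
Then $f(q)=(q,0,h(q))$, and $f$ is transverse exactly where the \textbf{angle function} $h$ is not in $\pi\Z$.
\item[(iii)] If $f$ is transverse, the coordinates in (i) can be chosen such that
\begin{equation}\label{eq:w}
\D=\ker(a-yb)\cap\ker(b-w\,dy).
\end{equation}
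\end{itemize}
\end{lem}

\begin{proof}
Choose a vector field $Y\in\E$ that is positively transverse, within $\E$, to the sum of $\W$ and the characteristic line along the surface. This is a convex choice. Its flow sweeps out a hypersurface $V=\Sigma\times(-\eps,\eps)\ni(q,u)$ transverse to $\W$. The induced contact form has no $du$-term, so it is a multiple of $a-yb$ for a function $y$ with $y(q,0)=0$. The contact condition says that $\partial_uy\neq0$, so $y$ can replace $u$. Flowing along $\W$ gives (i).

Projection along $\W$ identifies $\E/\W$ with $\ker(a-yb)\subset TV$, on which $(b,dy)$ is a coframe. Thus~\eqref{eq:theta} defines a function $\theta$, and $[\D,\D]=\E$ says that its derivative along $\W$ does not vanish. The characteristic line corresponds to $\theta=0$. This proves (ii). For (iii) take $Y\in\D$. Then $\theta=\pi/2$ on $V$, and we put $w=\cot\theta$.
\end{proof}

In particular, transverse tori with the same characteristic foliation have Engel diffeomorphic neighborhoods.

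In Sections~\ref{sec:fol}--\ref{sec:coils} all objects depend on a parameter $p$ in a compact manifold $P$, possibly with corners, which we suppress. The dependence may be taken to be smooth, or continuous in the $C^\infty$-topology. We fix a closed set $P_0\subset P$ and require all homotopies to be constant for $p$ near $P_0$. We say that $f$ can be \textbf{approximated} by embeddings with some property if there are families with that property which are arbitrarily $C^0$-close to $f$ and equal to $f$ for $p$ near $P_0$.

A \textbf{flow box} $B$ of a foliation $\F$ is a family of charts $(x,z)\in(-1,1)^2$ with $\F=\ker dz$, defined for $p$ in an open subset of $P\setminus P_0$. Compactness in $B$ refers to the point and the parameter together. If $f|_B$ is replaced by a sufficiently $C^0$-close embedding of $B$ that agrees with $f$ outside a fixed compact set, the result is again an embedding of $\Sigma$.

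\begin{rem}\label{rem:paths}
Propositions~\ref{prop:fol} and~\ref{prop:even} and Theorem~\ref{thm:tech} have the following form: given a homotopy of data $X_s$ and a solution $f$ for $X_0$, one can approximate $f$ by solutions for $X_1$. Suppose that $X_s$ is constant near $s=0$. Apply such a statement to the homotopy $s\mapsto X_{st}$, with parameters $(p,t)\in P\times[0,1]$ and relative to $(P_0\times[0,1])\cup(P\times\{0\})$. This gives a $C^0$-small isotopy $f_t$ with $f_0=f$ such that $f_t$ is a solution for $X_t$. The orientations of the foliations are then correct by continuity, so we ignore them in the constructions.
\end{rem}

\section{Changing the characteristic foliation}\label{sec:fol}

In this section the ambient structure is fixed. We wind the leaves into thin helices. A small distortion of the helices then produces any desired change of the foliation.

\begin{prop}\label{prop:fol}
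Let $f$ be a transverse embedding and $\F_s$ a homotopy of foliations starting at its characteristic foliation. Then $f$ can be approximated by transverse embeddings with characteristic foliation $\F_1$. The same holds for regular embeddings in even contact manifolds.
\end{prop}

\begin{proof}
The second statement follows from the first, applied to the Engel structure defined by~\eqref{eq:w} in the coordinates of Lemma~\ref{lem:normal}(i).

We first localize. For a flat metric on $\Sigma$, the foliation $\F_1$ is the rotation of $\F_0$ by an angle $\psi\colon\Sigma\times P\to\R$ that vanishes near $P_0$. Consider foliations that are $C^0$-close to the rotation of $\F_0$ by $s\psi$ for some $s\in[0,1]$. There is $\ell>0$ such that, for each of them, every compact subset of $\Sigma\times(P\setminus P_0)$ of diameter less than $\ell$ lies in a flow box in which $x$ is affine and the leaves meet its level sets at angles greater than $\pi/4$. Take a partition of unity $\chi_1,\dots,\chi_m$ on $\Sigma\times P$ with supports of diameter less than $\ell$, and a large $n$. Rotate successively by $\chi_1\psi/n,\dots,\chi_m\psi/n$, and repeat this $n$ times. It suffices to treat one of these steps. So we assume that $\F_1=\ker(dz-\kappa\,dx)$ in a flow box $B$ of $\F_0$, with $\kappa$ compactly supported, and that $\F_1=\F_0$ elsewhere.

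By Lemma~\ref{lem:normal}(iii) we may write $f(B)=\{y=w=0\}$ and $\D=\ker\alpha\cap\ker\beta$, where
$$\alpha=dz-y\,dx,\qquad\beta=dx-w\,dy.$$
Let $Z(\tau,\zeta)$ solve $Z_\tau=\kappa(\tau,Z)$ with $Z(-1,\zeta)=\zeta$. The diffeomorphism $\Psi(\tau,\zeta)=(\tau,Z(\tau,\zeta))$ of $B$ takes $\ker d\zeta$ to $\F_1$, and $Z_\tau$ has compact support. Choose a compactly supported cutoff function $\chi(\tau,\zeta)$, even in $\tau$ and equal to $1$ near that support. We first choose a small $\delta>0$ and then a large $N$. Put $r=\delta\chi$ and $\rho(\tau)=\tau-\frac{\sin4N\tau}{4N}$, so that $\rho'=2\sin^22N\tau$. Define $G(\tau,\zeta)=(x,y,z,w)$ by
\begin{equation}\label{eq:helix}
\begin{gathered}
y=r\sin N\tau,\qquad w=w_0+w_1,\qquad x=\tau+\tfrac12yw,\qquad z=\zeta+\int_{-1}^\tau y\,x_\tau\,d\tau,\\
w_0=-r\cos N\tau,\qquad w_1=-\frac{8}{\delta^2N}\,Z_\tau(\rho(\tau),\zeta)\sin2N\tau.
\end{gathered}
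\end{equation}
By construction $\alpha(G_\tau)=0$.

To compute $z$, write $yx_\tau=y+\frac12(y^2w)_\tau-\frac12yy_\tau w$. For large $N$ we have $r=\delta$ near the support of $w_1$, and hence
$$-\tfrac12yy_\tau w_1=2\sin^2(2N\tau)\,Z_\tau(\rho(\tau),\zeta)=\partial_\tau\big(Z(\rho(\tau),\zeta)\big).$$
Therefore $z=Z(\rho(\tau),\zeta)+\frac12y^2w+I$, where
$$I=\int_{-1}^\tau\Big(r\sin N\tau+\tfrac12r^2r_\tau\sin^2N\tau\cos N\tau+\tfrac12Nr^3\sin N\tau\cos^2N\tau\Big)\,d\tau.$$
The integrand is odd in $\tau$, so $I$ has compact support in $B$. Thus $G=f\circ\Psi$ outside a compact set independent of $\delta$ and $N$. Integration by parts gives $I=-\frac16r^3\cos^3N\tau+O(1/N)$, and this formula may be differentiated in $\zeta$. So $G$ is $C^0$-close to $f\circ\Psi$, and both $z_\zeta$ and $\alpha(G_\zeta)=z_\zeta-yx_\zeta$ have the form
$$Z_\zeta+O(\delta^3)+o(1),$$
where $o(1)\to0$ as $N\to\infty$ for fixed $\delta$. Hence both are positive. Moreover, $G^*\beta=d\tau+\frac12(y\,dw-w\,dy)$, so
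$$\beta(G_\tau)=1+\tfrac12Nr^2+\tfrac12(y\,\partial_\tau w_1-w_1y_\tau).$$
The last term is bounded independently of $N$ and vanishes unless $r=\delta$. Thus $\beta(G_\tau)>0$ for large $N$.

It follows that $G$ is a transverse immersion with characteristic foliation $\ker d\zeta$. It is injective because $\tau=x-\frac12yw$ and $z_\zeta>0$. We replace $f|_B$ by $G\circ\Psi^{-1}$.
\end{proof}

\section{Regular tori in even contact manifolds}\label{sec:even}

Next we let the even contact structure move. The motion of $\W$ is handled by a case of the compression theorem of Rourke and Sanderson~\cite{RS01}. We include Gromov's argument for directed embeddings (cf.~\cite[Section~19.4]{EM02}) to have the version we need.

\begin{lem}\label{lem:compress}
Let $\W_s$ be a homotopy of line fields and $f$ an embedding nowhere tangent to $\W_0$. Then there is an arbitrarily $C^0$-small isotopy $f_s$ with $f_0=f$ such that $f_s$ is nowhere tangent to $\W_s$.
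\end{lem}

\begin{proof}
Fix a metric and a compact neighborhood of $f(\Sigma)$. After subdividing $[0,1]$ we may assume that the angle between $\W_0$ and $\W_s$ is less than $\pi/2$ there. The subdivision does not depend on the embedding, so the pieces can be treated one after the other. The shortest rotation $A_s$ taking $\W_0$ to $\W_s$ moves every vector by less than $\pi/2$. Hence $A_s(Tf(T\Sigma))$ is the graph of a linear map from $T\Sigma$ to the normal bundle $\nu$, and it does not contain $\W_s$.

This is a formal solution, over the zero section, of the open relation which asks that the graph of a section of $\nu$ be nowhere tangent to $\W_s$. It is holonomic for $s=0$ and near $P_0$. When one partial derivative is fixed, the forbidden values of the other form a point, the empty set or the whole plane. So the relation is ample and (G2) applies. By openness the concatenated isotopy can be smoothed in $s$.
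\end{proof}

Once $\W$ is fixed, the problem concerns a homotopy of contact forms. We solve it by an immersion into the contact manifold and use the fourth coordinate to separate the sheets.

\begin{lem}\label{lem:square}
Let $(\alpha_t)_{t\in[0,1]}$ be contact forms on a $3$-manifold $V$, independent of $t$ near $t=0$ and all positive on one vector field $R_0$. Pull them back to $V\times\R$. Let $g\colon\Sigma\to V\times\R$ be regular for $\alpha_0$. Assume that $\alpha_t=\alpha_0$ at the points of $g(\Sigma\setminus C)$, where $C$ is a compact subset of a flow box $B$ of the characteristic foliation. Then there is an arbitrarily $C^0$-small isotopy $g_t$ of $g_0=g$, compactly supported in $B$, such that $g_t$ is regular for $\alpha_t$.
\end{lem}

\begin{proof}
Choose coordinates $(x,y,z,w)$ near $g(B)$ with $g(x,z)=(x,0,z,0)$, such that $\partial_w$ is tangent to the $\R$-factor and $\alpha_0(\partial_z)>0$. We view $\alpha=\alpha_t$ and $R_0$ as objects on $(x,y,z)$-space. Choose cutoff functions $\chi,\chi'$ with compact support in $B\times(0,1]$, where $\chi=1$ wherever $\alpha_t\neq\alpha_0$ and $\chi'=1$ on the support of $\chi$.

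Along $B$ put $R=\chi R_0+(1-\chi)\partial_z$. Then $\alpha(R)>0$. Since $\alpha_0(R)>0=\alpha_0(\partial_x)$, the projection of $\partial_x$ along $R$ to $\ker\alpha$ is non-zero. Write it as $e_1+e_2$ for a frame $(e_1,e_2)$ of $\ker\alpha$. Then
\begin{equation}\label{eq:planes}
\partial_x\notin\langle R,e_1\rangle\cup\langle R,e_2\rangle.
\end{equation}
Write $R-\partial_z=k_0R+k_1e_1+k_2e_2$. The functions $k_i$ vanish where $\chi$ does.

Let $(u_1,u_2)(\sigma)$ be a $1$-periodic parametrization of the boundary of the unit square that pauses at the corners. Thus $\dot u_1$ and $\dot u_2$ have disjoint supports and $\int_0^1u_1\dot u_2=1$. Let $c_i$ be the multiple of $\dot u_i^2$ with mean $1$. For $q\in B$ set
$$\Gamma(q,\sigma)=\chi'u_1e_1+\frac{k_0\,\alpha(R)}{d\alpha(e_1,e_2)}\,u_2e_2,\qquad m(q,\sigma)=\frac{(\partial_\Gamma\alpha)(\dot\Gamma)}{\alpha(R)},$$
where $\partial_\Gamma\alpha$ is the derivative at $q$ of the coefficients of $\alpha$ in the direction $\Gamma$. Up to a $\sigma$-derivative of a periodic function, $(\partial_\Gamma\alpha)(\dot\Gamma)$ equals $\frac12d\alpha(\Gamma,\dot\Gamma)$. Hence $m$ has mean $k_0$, and
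$$\dot\Lambda=(1-m)R-\partial_z-c_1k_1e_1-c_2k_2e_2,\qquad\Lambda(q,0)=0,$$
defines a periodic function $\Lambda(q,\sigma)$. For $q=(x,0,z)$ put
$$\bar g(q)=q+\eps\,\Gamma(q,z/\eps^2)+\eps^2\Lambda(q,z/\eps^2).$$
Outside the support of $\chi'$ nothing has changed. On that support, uniformly as $\eps\to0$,
$$\partial_x\bar g=\partial_x+O(\eps),\qquad\partial_z\bar g=\eps^{-1}\dot\Gamma+(1-m)R-c_1k_1e_1-c_2k_2e_2+O(\eps).$$
At the point $\bar g(q)$ the contact form is $\alpha+\eps\,\partial_\Gamma\alpha+O(\eps^2)$. Its value on $\partial_z\bar g$ is therefore
$$m\,\alpha(R)+(1-m)\,\alpha(R)+O(\eps)=\alpha(R)+O(\eps)>0.$$
In particular $|\partial_z\bar g|$ is bounded away from $0$. For each $\sigma$ at most one of $\dot u_1,\dot u_2$ is non-zero, so $\partial_z\bar g$ lies within $O(\eps)$ of one of the planes in~\eqref{eq:planes}. Hence $\bar g$ is an immersion for small $\eps$.

Write $\bar g=(\bar x,\bar y,\bar z)$ and let $g_t=(\bar g,\,z-\bar z)$. The sum of the last two coordinates of $g_t$ is $z$, and $\partial_x\bar x>0$. So $g_t$ is an embedding, and it is regular for $\alpha_t$.
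\end{proof}

\begin{prop}\label{prop:even}
Let $\E_s$ be a homotopy of even contact structures, and let $f$ be regular for $\E_0$ with characteristic foliation $\F$. Then $f$ can be approximated by embeddings that are regular for $\E_1$ with characteristic foliation $\F$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:compress} to the characteristic line fields $\W_s$. Thicken $f_s$ to a hypersurface transverse to $\W_s$ and flow along $\W_s$. This gives tubular neighborhoods $V\times(-1,1)$ of $f_s$, with $V=\Sigma\times[-1,1]$, in which $\E_s$ is the kernel of a contact form $\alpha_s$ on $V$. It suffices to approximate the zero section in this model.

Choose a partition of unity $\chi_1,\dots,\chi_m$ on $\Sigma\times P$ so fine that each $\chi_j(\alpha_s-\alpha_{s'})$ is supported over a compact subset of a flow box $B_j$ of $\F$. For large $n$ the forms
$$\alpha_{i/n}+(\chi_1+\dots+\chi_{j-1}+t\chi_j)(\alpha_{(i+1)/n}-\alpha_{i/n}),\qquad t\in[0,1],$$
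are contact and positive on the Reeb field of $\alpha_{i/n}$. They join $\alpha_0$ to $\alpha_1$ in $mn$ steps. We reparametrize each step to be constant near $t=0$.

Suppose that at the beginning of a step we have a regular embedding $g$ with foliation $\F$, as $C^0$-close to the zero section as we wish. Then $g$ meets the region where the form changes only in a compact subset of $B_j$, and Lemma~\ref{lem:square} gives regular embeddings $g_t$. Their characteristic foliations form a homotopy starting at $\F$. Proposition~\ref{prop:fol}, applied to $g_1$ and the reversed homotopy, restores $\F$. The claim follows by induction.
\end{proof}

\section{From regular to transverse tori}\label{sec:coils}

A regular torus fails to be transverse where its angle function passes through $\pi\Z$. We will repair this by corrugating across the leaves. The cross-sections of the corrugation are curves of the following kind.

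\begin{defi}
Let $\omega=\sin\theta\,dz-\cos\theta\,y\,dy$ on $\R^3$ with coordinates $(y,\theta,z)$. A \textbf{coil} is an injective curve $\gamma\colon\R\to\R^3$ with $\omega(\dot\gamma)>0$ and $\gamma(\sigma+2\pi)=\gamma(\sigma)+(0,0,L)$ for some $L>0$, called its \textbf{pitch}. For $0<h<\pi$ the coil $\sigma\mapsto(0,h,\sigma)$ is called \textbf{straight}.
\end{defi}

Among curves with this periodicity, being a coil is a $C^1$-open condition. The next lemma is the key step. The form $\omega$ is a contact form of opposite signs on the two sides of $\{y=0\}$, and the construction uses both sides.

\begin{lem}\label{lem:cross}
There is a path of coils in $\{|\theta|<\pi/2\}$ from a straight coil to a coil contained in $\{\theta<0\}$.
\end{lem}

\begin{proof}
With $v=\tan\theta$, the condition $\omega(\dot\gamma)>0$ reads $v\dot z>y\dot y$. We consider the curves
$$(y,v)=e^{g(\sigma)}(\cos\varphi,\sin\varphi),\qquad\varphi=\varphi_-+(\varphi_+-\varphi_-)\frac{1+\cos\sigma}{2},$$
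$$\dot z=Kv+H(\sigma)+\lambda H(\sigma-\pi),\qquad z(0)=0,$$
where $g$ is odd and $2\pi$-periodic. The constant $K$ and the function $H\geq0$ are chosen below. Let $g_0=\sin\sigma+\frac14\sin2\sigma$. Then $g_0>0$ on $(0,\pi)$, and $\dot g_0=\cos^2\sigma+\cos\sigma-\frac12$ is negative where $\cos\sigma\leq\frac13$. Let $g_1$ be an odd periodic function with $\dot g_1<0$ where $\cos\sigma\geq\frac13$ or $\cos\sigma=-1$. We start with $(\varphi_-,\varphi_+,\lambda,g)=(\frac\pi4,\frac\pi2,0,g_0)$ and change one entry at a time:
\begin{enumerate}
\item $\varphi_-$ decreases to $-\pi$;
\item $\lambda$ increases to $1$;
\item $g$ moves linearly to $g_1$;
\item $\varphi_+$ decreases to $0$.
\end{enumerate}

\textit{Positivity.} The zeros of $v$ satisfy $\cos\sigma\leq\frac13$ in stage~(1), and $\cos\sigma\in\{\frac13,-1\}$ in stages~(2) and~(3). In stage~(4) they satisfy $\cos\sigma\geq\frac13$ or $\cos\sigma=-1$. So $y\dot y=e^{2g}\dot g<0$ at every zero of $v$. By compactness we can fix $K$ such that $Kv^2-y\dot y$ has a positive lower bound along the whole path.

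Take a bump function $H_0\geq0$ supported in $[-1,1]$ with $H_0(0)>0$. For small $\eta>0$ let $H$ be the $2\pi$-periodic extension of $\eta^{-3/2}H_0(\sigma/\eta)$. Since $\varphi(0)\in[0,\frac\pi2]$ and $\dot\varphi(0)=0$, we have $v\geq-O(\eta^2)$ on the support of $H$. When $\lambda>0$ we have $\varphi(\pi)=-\pi$ and $\dot\varphi(\pi)=0$, so the same bound holds on the support of $H(\sigma-\pi)$. The two bumps therefore decrease $v\dot z$ by at most $O(\eta^{1/2})$, and $v\dot z>y\dot y$ for small $\eta$.

\textit{Injectivity.} For $0<\sigma\leq\pi$ the mean of $H$ over $[-\sigma,\sigma]$ is at least $c\eta^{-1/2}$, with $c>0$ independent of $\sigma$ and $\eta$. For small $\eta$ this exceeds $K\max|v|$. Hence $z(-\sigma)<z(\sigma)$, and in particular $L>0$. If $\lambda=1$, the same argument applies to intervals centered at $\pi$, so that
\begin{equation}\label{eq:between}
z(-\sigma)<z(\sigma)<z(2\pi-\sigma)=z(-\sigma)+L\qquad\text{for }0<\sigma<\pi.
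\end{equation}
Suppose that $\gamma(\sigma)=\gamma(\sigma')$ with $\sigma\neq\sigma'$. Since $0<\varphi_+-\varphi_-<2\pi$, we get $\sigma'\equiv\pm\sigma$ modulo $2\pi$. As $L>0$ excludes $\sigma'\equiv\sigma$, we may assume that $0<\sigma<\pi$ and $\sigma'\equiv-\sigma$. In stages~(1) and~(2) this is impossible because $g_0(\sigma)\neq g_0(-\sigma)$. In stages~(3) and~(4) it contradicts~\eqref{eq:between}.

\textit{The ends of the path.} The first coil has $v>0$ and $\dot z>0$. We join it to a straight coil by scaling $y$ to $0$ and then moving $v$ and $\dot z$ linearly to $1$. The last coil has $v\leq0$. Subtracting a small positive constant from $v$ moves it through coils into $\{v<0\}$.
\end{proof}

\begin{lem}\label{lem:family}
For every small $\delta>0$ there is a smooth family of coils $\gamma_h=(Y,\Theta,Z)$ of pitch $2\pi$, for $h\in(-\pi,2\pi)$, such that $|\Theta-h|<3\delta$, and $\gamma_h(\sigma)=(0,h,\sigma)$ for $h\in[\delta,\pi-\delta]$.
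\end{lem}

\begin{proof}
For $\mu>0$ and $\nu\in\R$ the following maps multiply $\omega$ by a positive function and take coils to coils:
\begin{align*}
(y,\theta,z)&\mapsto(\mu y,\theta,\mu^2z),\\
(y,v,z)&\mapsto(y,\mu v,z/\mu)&&\text{on }\{|\theta|<\pi/2\},\text{ where }v=\tan\theta,\\
(y,u,z)&\mapsto(y,\mu u+\nu,\mu z+\nu y^2/2)&&\text{on }\{-\pi<\theta<0\},\text{ where }u=\cot\theta.
\end{align*}
The first one normalizes the pitch. With the second we compress the path of Lemma~\ref{lem:cross} into $\{|\theta|<\delta\}$. We precede this path by straight coils, so that it starts at height $\delta$. We follow it by contractions of $u$ towards $\cot(-\delta)$, using the third map, until $|u-\cot(-\delta)|<\delta$ on the coil. The resulting path lies in $\{|\theta|\leq\delta\}$, and we parametrize it by $h$ decreasing from $\delta$ to $-\delta$.

For $-\pi<h<-\delta$ we use the third map to translate $u$ by $\cot h-\cot(-\delta)$. Since $|d\theta/du|\leq1$, we then have $|\Theta-h|<\delta$. By openness the family can be smoothed in $h$ without changing it for $h\geq\delta$. Finally, if $(Y,\Theta,Z)$ is a coil, then so is $\sigma\mapsto(Y(-\sigma),\pi-\Theta(-\sigma),-Z(-\sigma))$. Applied to $\gamma_{\pi-h}$, this defines $\gamma_h$ for $h>\pi-\delta$.
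\end{proof}

\begin{lem}\label{lem:insert}
Let $f$ be regular for $[\D,\D]$, and transverse outside a compact subset $C$ of a flow box $B$. Assume that its angle function for the coframe $(dz,dx)$ has a lift $h\colon B\to(-\pi,2\pi)$ with values in $(0,\pi)$ outside $C$. Then $f$ can be approximated by transverse embeddings.
\end{lem}

\begin{proof}
In the coordinates $(x,y,z,\theta)$ of Lemma~\ref{lem:normal}(ii), the structure $\D$ is defined by $\alpha=dz-y\,dx$ and $\beta=\sin\theta\,dx-\cos\theta\,dy$. Let $C'\subset B$ be a compact neighborhood of $C$. Choose $\delta$ so small that $h\in[\delta,\pi-\delta]$ near the frontier of $C'$. On $C'$ replace $f(x,\zeta)=(x,0,\zeta,h(x,\zeta))$ by
$$G(x,\zeta)=(x,\ \eps Y,\ \eps^2Z,\ \Theta),\qquad(Y,\Theta,Z)=\gamma_{h(x,\zeta)}(\zeta/\eps^2).$$
Near the frontier $G=f$. Since $Z-\sigma$ is periodic, $\eps^2Z=\zeta+O(\eps^2)$. So $G$ is $C^0$-close to $f$ when $\delta$ and then $\eps$ are small. With dots denoting $\sigma$-derivatives, we have
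\begin{align*}
\alpha(G_x)&=-\eps Y+O(\eps^2),&\beta(G_x)&=\sin\Theta+O(\eps),\\
\alpha(G_\zeta)&=\dot Z+O(\eps^2),&\beta(G_\zeta)&=-\eps^{-1}\cos\Theta\,\dot Y+O(\eps).
\end{align*}
Hence
$$(\beta\wedge\alpha)(G_x,G_\zeta)=\sin\Theta\,\dot Z-\cos\Theta\,Y\dot Y+O(\eps)=\omega(\dot\gamma_h)+O(\eps)>0,$$
and $G$ is a transverse immersion.

Two points with the same image have the same $x$, and their values of $\sigma=\zeta/\eps^2$ differ by at most a constant independent of $\eps$. On a $\sigma$-interval of that length, the curve $\sigma\mapsto\gamma_{h(x,\eps^2\sigma)}(\sigma)$ is $O(\eps^2)$-close in $C^1$ to an arc of a single coil $\gamma_h$. Up to translation these arcs form a compact family of embeddings. So the curve is injective on the interval for small $\eps$, and $G$ is an embedding.
\end{proof}

\begin{prop}\label{prop:angle}
Let $f$ be regular for $[\D,\D]$ with characteristic foliation $\F$. Assume that its angle function lifts to $h\colon\Sigma\times P\to\R$ with values in $(0,\pi)$ near $P_0$. Then $f$ can be approximated by transverse embeddings with characteristic foliation $\F$.
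\end{prop}

\begin{proof}
We work in $\Sigma\times(-\eps,\eps)\times\R$ with the Engel structure~\eqref{eq:theta}, where $f$ is the graph $q\mapsto(q,0,h(q))$. Choose $h_0$ with values in $(0,\pi)$ and equal to $h$ near $P_0$. Its graph is transverse and has foliation $\F$. Write $h-h_0=\psi_1+\dots+\psi_n$, where $|\psi_j|<\pi$ and $\psi_j$ has compact support in a flow box $B_j$ of $\F$. Put $h_j=h_{j-1}+\psi_j$. We show by induction that the graph of $h_j$ can be approximated by transverse embeddings with foliation $\F$.

Let $g$ be a close approximation of this kind for $h_{j-1}$. The diffeomorphisms $S_t(q,y,\theta)=(q,y,\theta+t\psi_j(q))$ preserve $\E$. So the embeddings $S_t\circ g$ are regular with foliation $\F$, and they equal $g$ outside a compact subset of $B_j$. Moreover, $S_1\circ g$ is close to the graph of $h_j$.

Fix a point of $\Sigma$. As $t$ runs from $0$ to $1$, the characteristic line of $S_t\circ g$ stays fixed in the contact plane $\ker(a-yb)$, while $\D/\W$ turns at constant speed through an angle less than $\pi$. The two lines differ at $t=0$, so they coincide for at most one $t$. Hence the angle function of $S_t\circ g$ on $B_j$, lifted so as to start in $(0,\pi)$, stays in $(-\pi,2\pi)$.

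Apply Lemma~\ref{lem:insert} with $t$ as a further parameter, relative to $t=0$. We obtain transverse embeddings $g_t$ close to $S_t\circ g$, with $g_0=g$. Their characteristic foliations form a homotopy starting at $\F$. So Proposition~\ref{prop:fol} approximates $g_1$ by transverse embeddings with foliation $\F$.
\end{proof}

We can now combine the three constructions.

\begin{thm}\label{thm:tech}
Let $\D_s$ be a homotopy of Engel structures and $\F_s$ a homotopy of foliations. Let $f$ be transverse to $\D_0$ with characteristic foliation $\F_0$. Then $f$ can be approximated by embeddings transverse to $\D_1$ with characteristic foliation $\F_1$.
\end{thm}

\begin{proof}
We may assume that $\D_s$ is constant near $s=0$. Proposition~\ref{prop:even} and Remark~\ref{rem:paths} give a $C^0$-small isotopy $f_s$ of $f$ such that $f_s$ is regular for $[\D_s,\D_s]$ with foliation $\F_0$. Lift the angle functions of $f_s$ with respect to $\D_s$ continuously, starting in $(0,\pi)$. Near $P_0$ all $f_s$ are transverse, so there the lift stays in $(0,\pi)$. Now apply Proposition~\ref{prop:angle} to $f_1$, and then Proposition~\ref{prop:fol}.
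\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gray}]
Let $f$ parametrize $T$, with characteristic foliation $\F$, and write $[\D_t,\D_t]=\ker\alpha_t$. We first treat small times. Choose a hypersurface $V\supset T$ transverse to $\W_0$, with a projection $\operatorname{pr}\colon V\to\Sigma$ such that $\operatorname{pr}\circ f=\operatorname{Id}$. For small $t$ the forms
$$\alpha_t|_V+u\operatorname{pr}^*f^*(\alpha_0-\alpha_t),\qquad u\in[0,1],$$
are contact near $T$, and for $u=1$ they induce $\F$ on $T$. The vector field given by Moser's method for the parameter $u$ (see~\cite[Section~2.2]{Ge08}) is smooth in $t$ and vanishes for $t=0$. Flowing $f$ along it from $u=1$ to $u=0$, we get embeddings $f_t'$ for $0\leq t\leq2\eps$, transverse to $\D_t$ with foliation $\F$, and with $f_0'=f$.

Choose $c\colon[0,1]\to[0,2\eps]$ with $c(t)=t$ for $t\leq\eps$. Apply Theorem~\ref{thm:tech} with $t\in P=[0,1]$ and $P_0=\{0\}$ to the family $f'_{c(t)}$ and the homotopy $\D_{(1-s)c(t)+st}$. This gives a $C^0$-small isotopy $f_t$ of $f$ such that $f_t$ is transverse to $\D_t$ with foliation $\F$ for all $t$. By Lemma~\ref{lem:normal}(iii) the $f_t$ extend to a smooth family of Engel embeddings $\Phi_t$ of one fixed model~\eqref{eq:w} into $(M,\D_t)$. Cutting off the vector field that generates $\Phi_t\circ\Phi_0^{-1}$ yields $\phi_t$.
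\end{proof}

\section{Formal transverse tori with prescribed foliation}\label{sec:formal}

A \textbf{formal transverse embedding} is an embedding $f\colon\Sigma\to M$ together with a homotopy of monomorphisms $F_s\colon T\Sigma\to f^*TM$ such that $F_0=Tf$ and $F_1$ is transverse to $\D$. It induces the foliation $F_1^{-1}(\E)$, oriented by $\E/\D$ and cooriented by $TM/\E$. The space $\Tr^{\mathrm f}_\F(M,\D)$ consists of those that induce $\F$.

This definition only involves the formal Engel structure. A homotopy of flags is induced by a homotopy of bundle automorphisms, which we can apply to $F_1$ in order to prolong the path $F_s$. Hence the spaces $\Tr^{\mathrm f}_\F$ are the fibers of a Serre fibration over the space of formal Engel structures.

\begin{proof}[Proof of Theorem~\ref{thm:h}]
Let $(f,F_s)$ be a family in $\Tr^{\mathrm f}_\F(M,\D)$ parametrized by $P=D^k$, with $F_s=Tf$ near $P_0=\partial D^k$. We must deform it into $\Tr_\F(M,\D)$ relative to $P_0$.

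Choose automorphisms $A_s$ of $f^*TM$ with $A_s\circ Tf=F_s$, equal to the identity for $s=0$ and near $P_0$. Let $\D_\F$ be the model~\eqref{eq:w} on a thin open tubular neighborhood $U$ of $\Sigma$ in $\Sigma\times\R^2$, oriented so that the zero section lies in $\Tr_\F(U,\D_\F)$. Extend $f$ to tubular neighborhoods $\Phi\colon U\to M$ such that, along $\Sigma$, the map $A_1\circ T\Phi$ takes the oriented flag of $\D_\F$ to that of $\D$. Since $F_1$ induces $\F$, this only requires that $A_1T\Phi(\partial_w)\in\W$ and $A_1T\Phi(\partial_y)\in\D\setminus\W$, with the correct signs, which is a convex condition. By Lemma~\ref{lem:normal}(iii) we can also arrange that $\Phi^*\D=\D_\F$ near $P_0$.

The flags $(A_{1-s}\circ T\Phi)^{-1}(\W,\D,\E)$ along $\Sigma$ extend to a homotopy of formal Engel structures on $U$ from $\D_\F$ to $\Phi^*\D$, constant near $P_0$. By (G1) it can be deformed, relative to its ends and to a neighborhood of $P_0$, to a homotopy of Engel structures $\D_s$, which we take constant near $s=0$. Theorem~\ref{thm:tech} and Remark~\ref{rem:paths} give a $C^0$-small isotopy $g_s\in\Tr_\F(U,\D_s)$ of the zero section. The family $\Phi\circ g_1$ lies in $\Tr_\F(M,\D)$ and equals $f$ near $P_0$.

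It remains to compare it with $(f,F_s)$; we identify $U$ with its image. In the fibration above, $g_s$ is a lift of $\D_s$ starting at the zero section. The homotopy of flags we began with has the lift
$$s\longmapsto\big(f,\ (A_{1-s}^{-1}F_r)_{r\in[1-s,1]}\big),$$
which also starts at the zero section and ends at the given formal family. The two homotopies in the base are homotopic relative to their ends, and everything is constant near $P_0$. So the endpoints of the lifts are homotopic in the fiber, relative to $P_0$.
\end{proof}

The proof works unchanged if $\F$ depends on $p$. This gives the statement without a prescribed foliation mentioned in the introduction.

To apply Theorem~\ref{thm:h}, let $\St\simeq S^3\times S^2$ be the space of $2$-frames in $\R^4$. Choose a frame $(X_1,X_2)$ on $\Sigma$ with $X_1$ orienting and $X_2$ coorienting $\F$. Writing $Tf(X_1),Tf(X_2)$ in the Engel framing defines a Gauss map
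\begin{equation}\label{eq:gauss}
\Emb(\Sigma,M)\longrightarrow\Map(\Sigma,\St).
\end{equation}
The admissible values of $(F_1X_1,F_1X_2)$ form a convex subset of $\St$. Therefore $\Tr^{\mathrm f}_\F(M,\D)$ is equivalent to the homotopy fiber of~\eqref{eq:gauss} over a constant map. Restriction to the $1$-skeleton of $\Sigma$ gives an exact sequence
\begin{equation}\label{eq:seq}
\pi_3(\St)\longrightarrow\pi_1\big(\Map(\Sigma,\St),\text{const}\big)\longrightarrow H^1(\Sigma;\pi_2(\St))\longrightarrow0,
\end{equation}
where surjectivity follows by using maps that factor through a projection $\Sigma\to S^1$. The plane bundle over $\St$ complementary to the frames restricts to $TS^2$ on $S^2$. So it has Euler number $2$ on a generator of $\pi_2(\St)\cong\Z$.

The invariants in the following proof, and the use of their divisibility, come from~\cite{Ke24,Go22}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
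(a) The Gauss map of $f$ is classified up to homotopy by an element of $H^2(\Sigma;\pi_2(\St))\cong\Z$. This element is half the normal Euler number, and hence zero. So $f$ underlies a point of $\Tr^{\mathrm f}_\F(M,\D)$. The proof of Theorem~\ref{thm:h} with $k=0$ gives the $C^0$-small isotopy $\Phi\circ g_s$.

In a linear trivialization of $T\Sigma$, the winding of $\F$ defines a class in $H^1(\Sigma)$. Every diffeomorphism of $\Sigma$ is isotopic to a linear one, so the divisibility of this class does not depend on the parametrization. It is thus an isotopy invariant of transverse tori. For the foliation directed by $(\cos n\theta_1,\sin n\theta_1)$, with $\theta_1$ an angular coordinate, it equals $n$.

(b) Let $T=f(\Sigma)$ and consider the exact sequence
$$H_3(M)\longrightarrow H_3(M,M\setminus T)\cong H_1(T)\overset{\partial}{\longrightarrow}H_2(M\setminus T)\longrightarrow H_2(M).$$
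The first map is intersection with $T$. The image $Q$ of $\partial$ is finitely generated. It is also infinite: otherwise two classes in $H_3(M)$ would meet $T$ in linearly independent curves, and their triple intersection with $[T]=0$ would be non-zero.

The formal data carry $\W$ back along $F_s$ to a normal vector field of $T$. The class $\slf\in H_2(M\setminus T)$ of the corresponding push-off is Kegel's self-linking class. It lies in $Q$ because $T$ is nullhomologous. By the isotopy extension theorem, its divisibility in $Q/\text{torsion}$ is invariant under formal isotopy. For a genuine transverse torus it does not depend on the parametrization.

By~\eqref{eq:seq} we can change the formal data, keeping $f$ and $\F$, by a loop with any prescribed image $\kappa\in H^1(\Sigma;\Z)\cong H_1(T)$. Along a closed curve $c$, the normal vector field then changes by the Euler number of the complementary bundle over $c\times S^1$, which is $2\kappa(c)$. So, with a suitable sign convention, $\slf$ changes by $2\partial\kappa$. If $\slf$ has infinite order, choose $\kappa$ with $\partial\kappa=\slf$. Otherwise choose any $\kappa$ such that $\partial\kappa$ has infinite order. In both cases the classes $\slf+2n\,\partial\kappa$, $n\geq1$, have pairwise different divisibilities. Theorem~\ref{thm:h} realizes all of them by transverse tori with foliation $\F$, and Lemma~\ref{lem:normal}(iii) identifies neighborhoods of these tori.
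\end{proof}

For homologically essential tori, a foliation may determine a single isotopy class.

\begin{ex}\label{ex:unique}
Let $n,o\in S^2$ be the poles and let $q_1,q_2,q_3$ be points in a small disk $\Delta\subset\Sigma$. Remove the three points $(q_i,n)$ from $\Sigma\times S^2$ to obtain $M$, and let $f(q)=(q,o)$. Take a framing of $\Sigma\times S^2$ invariant under translations of $\Sigma$. Twist it by a map $M\to SO(4)$ that is the identity outside a ball in $\Delta\times(S^2\setminus\{o\})$. We choose this map so that its restrictions to small spheres around the first two punctures form a basis of $\pi_3(SO(4))\cong\pi_3(\St)$; the third puncture takes minus their sum. By (G1), the twisted framing is homotopic to the framing of an Engel structure $\D$.

We claim that~\eqref{eq:gauss} is surjective on $\pi_1$ at $f$. Changing $(X_1,X_2)$ composes~\eqref{eq:gauss} with a homeomorphism, so we may take this frame to be linear. Then the Gauss map of $f$ is constant. We use two kinds of loops of graphs of maps $\Sigma\to S^2$.

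For $j=1,2$ let $\operatorname{pr}_j\colon\Sigma\to S^1$ be the projections. Choose $u_j\colon S^1\times S^1\to S^2$ of degree one, equal to $o$ on $S^1\times\{0\}$ and on $\operatorname{pr}_j(\Delta)\times S^1$. The graphs of $q\mapsto u_j(\operatorname{pr}_j(q),t)$ form a loop. Its normal bundle has Euler number $\pm2$ over the $j$-th coordinate circle times $S^1$, and $0$ over the other. So these two loops map to a basis of $H^1(\Sigma;\pi_2(\St))$.

Next choose an embedding $e\colon D^2\to S^2$ with $e(0)=n$ and $e(d_0)=o$, where $d_0\in\partial D^2$. For $i=1,2$ let $\chi_i$ be a cutoff function supported close to $q_i$ with $\chi_i(q_i)=1$. The graphs of $q\mapsto e(d_0+\chi_i(q)(d-d_0))$, for $d\in D^2$, pass once and transversely through the $i$-th puncture and miss the others. Their Gauss map is defined on $\Sigma\times D^2$ minus one point, around which it represents the $i$-th basis element of $\pi_3(\St)$ up to sign. Thus the boundary loops generate the image of $\pi_3(\St)$ in~\eqref{eq:seq}, and the claim follows.

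By Theorem~\ref{thm:h}, for every $\F$ exactly one path component of $\Tr_\F(M,\D)$ consists of embeddings smoothly isotopic to $f$.
\end{ex}

\section{Cross-ratios of transverse tori}\label{sec:cross}

Finally, we define an invariant of transverse tori up to equivalence. It uses the projective structure on the leaves of $\W$, which goes back to Bryant and Hsu~\cite{BH93}; see also~\cite{Mo99}.

Let $\varphi_t$ be the flow of a complete vector field spanning $\W$. A \textbf{chord} of a transverse torus $T$ is a pair $(q,t)\in T\times(\R\setminus\{0\})$ such that $q'=\varphi_t(q)\in T$. The flow identifies the planes $\E/\W$ at $q$ and $q'$. In this plane we have four lines: the characteristic lines of $T$ at $q$ and $q'$, and the lines $\D/\W$ at $q$ and $q'$. On the open set of chords where they are distinct, let $c$ be their cross-ratio.

\begin{defi}
The \textbf{spectrum} $\mathcal S(T)$ is the set of $s\in\R$ such that $c\equiv s$ on a non-empty open subset of the space of chords.
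\end{defi}

The space of chords is second countable, so $\mathcal S(T)$ is countable. An equivalence induces a homeomorphism of the spaces of chords that preserves $c$. So equivalent tori have the same spectrum.

\begin{proof}[Proof of Theorem~\ref{thm:continuum}]
Let $f\in\Tr_\F(M,\D)$. In a flow box, use~\eqref{eq:helix} with $\kappa=0$, so that $w_1=0$, and with $r=t\delta\chi$, where $\chi=1$ near the origin. The estimates in the proof of Proposition~\ref{prop:fol} are uniform in $t\in[0,1]$. So for small $\delta$ and large $N$ we get a path in $\Tr_\F(M,\D)$ from $f$ to a torus $T$.

Where $\chi=1$, the coordinates $x$ and $y$ of $T$ depend only on $\sigma=N\tau$. As $N\to\infty$, this plane curve converges smoothly on bounded $\sigma$-intervals to
$$(x,y)=\big(-\tfrac14\delta^2\sin2\sigma,\ \delta\sin\sigma\big).$$
The limit has a transverse double point at $\sigma=0,\pi$. Also $z$ is close to $\zeta$, and $z_\zeta>0$. Hence, for large $N$, two sheets of the projection of $T$ to $(x,y,z)$-space cross transversely along a segment. This segment is an open subset of the space of chords. Along it the slopes $dx/dy$ of the two characteristic lines are close to $\mp\delta/2$, and the slopes $w$ of the two lines $\D/\W$ are close to $\mp\delta$. So $c$ is defined there. Fix one of these chords, with initial point $q_0$ and cross-ratio $c_0$.

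Add to the $w$-coordinate of $T$ a $C^0$-small function supported in a small neighborhood of $q_0$. This leaves the projection to $(x,y,z)$-space unchanged, and with it the characteristic foliation. The torus stays embedded, and it stays transverse because $w$ still differs from the slope of the characteristic line. Scaling the function shows that we remain in the same path component of $\Tr_\F(M,\D)$. Along the segment, three of the four lines are unchanged, and $c$ is a M\"obius function of the $w$-coordinate of the initial point. So for each $s$ in an interval $J$ around $c_0$ we can choose the function such that $c\equiv s$ on a short subsegment through our chord. The resulting torus $T_s$ has $s\in\mathcal S(T_s)$.

Since spectra are countable, each equivalence class contains $T_s$ for only countably many $s\in J$. Hence the tori $T_s$ represent a continuum of equivalence classes.
\end{proof}

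\end{document}
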